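\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The optimal oscillation condition in Calder\'on's theorem]
{On the optimal oscillation condition for the $L^2$-boundedness of
commutators of Fourier multipliers with Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Calder\'on commutator, Fourier multipliers, Lipschitz functions,
generalized variation}

\subjclass[2020]{42B15, 42B20, 47B47, 47G30}

\maketitle

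\section{Introduction}\label{section1}
In 1965 Calder\'on \cite{Calderon} proved that the commutator of $|D|$ with
a Lipschitz function is bounded on $L^2$. How much regularity of the symbol
this theorem needs has been asked repeatedly since then.
Coifman-Meyer \cite{CM} treated the class $S^1_{1,0}$,
Marschall \cite{Marschall} symbols of limited smoothness, and
Kobayashi-Sugimoto-Tomita \cite{KST} symbols in $\alpha$-modulation spaces.
For a Fourier multiplier $b(D)$ on $\R^n$, the theorem of \cite{KST} assumes
$b\in M^{\infty,1}_{\alpha n+1,\alpha}$, so that $\nabla b$ is in particular
continuous. Let $\|b\|_{\calC}\in[0,\infty]$ denote the best constant in
\[
\|[b(D),a]f\|_{L^2}\le \|b\|_{\calC}\,\|\nabla a\|_{L^\infty}\|f\|_{L^2},
\]
where $a$ runs over all Lipschitz functions and $f\in\calS(\R^n)$.
\par
Linear functions $a$ show that $b$ must be Lipschitz. Davies
\cite[Problem 5.7.2]{Davies} asked whether this is enough, and
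Frank \cite[Theorem 5]{Frank} has recently shown that it is not.
On the positive side there are two different mechanisms, already for $n=1$.
Functions in $B^{\infty,1}_1$, for instance compactly supported functions with
a Dini continuous derivative, are operator Lipschitz
(Peller \cite{Peller}, see also \cite{AP}), and the estimate follows
abstractly. If instead $b'$ has bounded variation, the estimate follows from
Calder\'on's theorem by superposition. This case is not abstract: $|t|$ is not
operator Lipschitz (Kato \cite{Kato}), and Calder\'on's theorem fails for
operator-valued $a$ (Chen-Hong \cite{Chen-Hong}).
\par
In this paper we locate the borderline between these results and Frank's
counterexample. We find one condition on the oscillation of the derivative
which contains both Dini continuity and bounded variation. It is sufficient for
radial multipliers in every dimension, and it is also necessary once changes of
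the radial variable are allowed.
\par
Let $w$ denote a finite word in the letters $0,1$, and $|w|$ its length.
A \emph{dyadic scheme} on a compact interval $J$ is a family of closed
intervals $I_w$ such that $I_\emptyset=J$ and each $I_w$ is divided, at an
arbitrary point, into a left part $I_{w0}$ and a right part $I_{w1}$.
Intervals reduced to a point are allowed. We set
\begin{equation}\label{(1.1)}
\|m\|_{\calV(J)}=\|m\|_{L^\infty(J)}+\sup\sum_w 2^{-|w|}\osc(m,I_w),
\end{equation}
where the supremum is over all dyadic schemes on $J$ and $\osc$ is the
essential oscillation, which is $0$ on a point.
For $m\in L^\infty(0,\infty)$ we write
\[
b_m(\xi)=\int_0^{|\xi|}m(t)\,dt,
\qquad
\|m\|_{\calV}=\sup_{j\in\Z}\|m\|_{\calV([2^j,2^{j+1}])}.
\]
Our first result is the following estimate:
\begin{thm}\label{1.1}
Let $n\ge1$.
\begin{enumerate}
\item[{\rm (1)}]
Let $\varphi\in C^\infty(\R^n)$ have bounded derivatives of all orders and take
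its values in a compact interval $J\subset\R$. Then
$\|\beta\circ\varphi\|_{\calC}\le C_\varphi\|\beta'\|_{\calV(J)}$
for all Lipschitz functions $\beta$ on $J$.
\item[{\rm (2)}]
We have $\|b_m\|_{\calC}\le C_n\|m\|_{\calV}$ for all $m\in L^\infty(0,\infty)$.
\end{enumerate}
\end{thm}
By a \emph{change of variable} we mean an increasing homeomorphism $h$ of
$(0,\infty)$ which fixes the points $2^j$, $j\in\Z$, and is such that $h$ and
$h^{-1}$ preserve null sets. Conditions stated in terms of jumps, variation or
oscillation on dyadic intervals do not distinguish $m$ from $m\circ h$. The main
theorem says that $\|m\|_{\calV}<\infty$ is the weakest sufficient condition of
this kind.
\begin{thm}\label{1.2}
Let $n\ge1$ and $m\in L^\infty(0,\infty)$. The following are equivalent:
\begin{enumerate}
\item[{\rm (1)}]
$[b_{m\circ h}(D),a]$ is bounded on $L^2(\R^n)$ for every Lipschitz function
$a$ and every change of variable $h$;
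\item[{\rm (2)}]
$\|m\|_{\calV}<\infty$.
\end{enumerate}
Moreover $\sup_h\|b_{m\circ h}\|_{\calC}\asymp\|m\|_{\calV}$, with constants
depending only on $n$.
\end{thm}
This settles the question in the classical scale of generalized variation.
Let $\Phi$ be a convex, strictly increasing function on $[0,\infty)$ with
$\Phi(0)=0$. Let $V_\Phi$ be the set of all $m$ such that $|m|\le1$ and
$\sum_i\Phi(|m(t_i)-m(t_{i-1})|)\le1$ for every finite increasing sequence
$(t_i)$ contained in one of the intervals $[2^j,2^{j+1}]$.
\begin{cor}\label{1.3}
Let $n\ge1$.
\begin{enumerate}
\item[{\rm (1)}]
The commutator $[b_m(D),a]$ is bounded on $L^2(\R^n)$ for all $m\in V_\Phi$ and
all Lipschitz functions $a$ if and only if
\begin{equation}\label{(1.2)}
\int_0^1\log^+\frac1{\Phi(t)}\,dt<\infty .
\end{equation}
\item[{\rm (2)}]
The supremum of $\|b_m\|_{\calC}$ over all step functions $m$ with $|m|\le1$ and
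at most $K\ge2$ jumps in each dyadic interval is comparable to $\log K$.
\end{enumerate}
\end{cor}
Thus bounded $r$-variation suffices for every $r<\infty$, however large, and for
$\Phi(t)=\exp(-t^{-\gamma})$ near $0$ the threshold is $\gamma<1$. To our
knowledge this is new for each $r>1$, even if $n=1$. In (2), superposition of
Calder\'on commutators gives $K$ in place of $\log K$. Condition \eqref{(1.2)} is
also the sharp condition for uniform convergence of Fourier series of continuous
functions of bounded $\Phi$-variation (Baernstein \cite{Baernstein},
Oskolkov \cite{Oskolkov}). The formulation of Theorem \ref{1.2} follows a
tradition of that subject, see Goffman-Waterman \cite{GW}.
\par
We do not characterize the individual multipliers with $\|b\|_{\calC}<\infty$,
and $h$ cannot be omitted from Theorem \ref{1.2}. Our last result shows that no
such characterization can be stable even under analytic changes of the variable.
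The answer depends on the additive structure of the set where $m$ oscillates.
\begin{thm}\label{1.4}
Let $n=1$. There exists $m\in L^\infty(0,\infty)$ such that
$\|b_m\|_{\calC}=\infty$, while $\|b_{\widetilde m}\|_{\calC}<\infty$ for
$\widetilde m(t)=m(t^2)$.
\end{thm}
Theorem \ref{1.1} is proved in Section \ref{section3}. We first obtain
Calder\'on's estimate for a corner along a curved hypersurface. This adapts the
classical proof of the Carleson embedding theorem by Green's formula to almost
commuting operators. We then halve the spectral measure of the test functions
repeatedly, an idea which goes back to Rademacher and Menshov and to
Christ-Kiselev \cite{CK}. Theorem \ref{1.2} is proved in Section \ref{section4}
by means of Riesz products and a theorem of Lata\l a \cite{Latala}.
Section \ref{section5} contains the proof of Theorem \ref{1.4}, and the Appendix
that of Corollary \ref{1.3}.

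\section{Preliminaries}\label{section2}
We write $D=-i\nabla$, and $\|\cdot\|$ for the $L^2$-norm and the operator norm.
The spectrum of a function is the support of its Fourier transform. For
Lipschitz functions $a,b$, the commutator is the form
\[
\langle[b(D),a]f,g\rangle
=\langle af,\overline b(D)g\rangle-\langle b(D)f,\overline ag\rangle,
\qquad f,g\in\calS(\R^n).
\]
To estimate it from above we may assume that $a$ is real and bounded, by taking
real and imaginary parts and truncating. The seminorm $\|b\|_{\calC}$ is
unchanged when $b$ is replaced by $\overline b$, by $b+c$, or by
$\lambda^{-1}b(\pm\lambda\,\cdot+\xi_0)$ with $\lambda>0$. Since
$i[b(D),x_1]=(\partial_1b)(D)$, we have
\begin{equation}\label{(2.1)}
\|m\|_{L^\infty}\le\|b_m\|_{\calC}.
\end{equation}
If $[b(D),a]$ is bounded for each Lipschitz function $a$, then
$\|b\|_{\calC}<\infty$. This is the uniform boundedness principle on the Banach
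space of Lipschitz functions vanishing at $0$.
\par
Two known results will be used. The first is the Carleson embedding theorem
(see \cite[Chapters II and IV]{Stein}): if $\psi,\chi\in\calS(\R^n)$ and
$\psi(0)=0$, then
\begin{equation}\label{(2.2)}
\sum_{k\in\Z}\|(\psi(2^{-k}D)A)\,(\chi(2^{-k}D)g)\|^2
\lesssim\|A\|_{L^\infty}^2\|g\|^2 .
\end{equation}
The second is due to Lata\l a \cite{Latala}: if $X_1,X_2,\dots$ are independent,
identically distributed, nonnegative and nonconstant random variables with mean
$1$, then
\begin{equation}\label{(2.3)}
\mathbb E\Big|\sum_{k=0}^Nc_kX_1\cdots X_k\Big|\ge c\sum_{k=0}^N|c_k|
\qquad\text{for all real $c_k$},
\end{equation}
where $c>0$ depends only on the distribution of $X_1$.
\par
We also need a second description of $\calV(J)$. A \emph{gap system} of depth $N$
in $J$ is a family of disjoint, nondegenerate closed intervals $G_w$, $|w|<N$, in
the interior of $J$, such that every $G_{w0v}$ lies to the left of $G_w$ and
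every $G_{w1v}$ to its right. Let $S(m,J)$ be the supremum of
$\sum_w2^{-|w|}\osc(m,G_w)$ over all gap systems in $J$.
\begin{lem}\label{2.1}
The following hold with absolute constants:
\begin{enumerate}
\item
The norm $\|m\|_{\calV(J)}$ increases with $J$. If $J$ is the union of two
adjacent intervals $J_1,J_2$, then
$\|m\|_{\calV(J)}\lesssim\|m\|_{\calV(J_1)}+\|m\|_{\calV(J_2)}$.
\item
$\|m\|_{\calV(J)}\asymp\|m\|_{L^\infty(J)}+S(m,J)$.
\end{enumerate}
\end{lem}
\begin{proof}
A scheme on a subinterval gives one on $J$ if we stretch the two extreme
intervals of each generation. A scheme on $J$ gives schemes on $J_1$ and $J_2$ by
intersection, and in each generation at most one $I_w$ has the common point of
$J_1,J_2$ in its interior. This proves (1).
\par
Given a gap system, divide $I_w$ at a point of $G_w$. Then $G_w\subset I_w$, so
that $S(m,J)\le\|m\|_{\calV(J)}$. Conversely, take a dyadic scheme and put
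$I_w^*=I_{w01}\cup I_{w10}$. A word $u$ containing both letters has the form
$w01\cdots1$ or $w10\cdots0$, and then $I_u\subset I_w^*$. For fixed $w$ the sum
of $2^{-|u|}$ over these words is $2^{-|w|}$. Therefore
\[
\sum_u2^{-|u|}\osc(m,I_u)
\le6\|m\|_{L^\infty}+\sum_w2^{-|w|}\osc(m,I_w^*).
\]
It is enough to bound the part of the last sum with $|w|$ even, because the odd
part is the mean of the even parts of the schemes on $I_0$ and $I_1$.
\par
We assign at random to each word $v$ a word $w(v)$ of length $2|v|$ and an
interval $G_v$, starting from $w(\emptyset)=\emptyset$. Let $w=w(v)$. With
probability $1/2$ we take $w(v0)=w00$, $w(v1)=w11$ and $G_v=I_w^*$. Otherwise we
take $w(v0)=w01$, $w(v1)=w10$, and for $G_v$ the division point of $I_w$. If $v$ is
uniformly distributed among the words of length $k$, then $w(v)$ is uniformly
distributed among those of length $2k$. Hence
\[
\mathbb E\sum_{|v|<N}2^{-|v|}\osc(m,G_v)
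=\frac12\sum_{|w|<2N,\ |w|\text{ even}}2^{-|w|}\osc(m,I_w^*).
\]
The $G_v$ are ordered as in a gap system, but may touch or degenerate. An
arbitrarily small displacement of their endpoints makes them a gap system, and
the essential oscillation is lower semicontinuous in the endpoints. So the
left-hand side is at most $S(m,J)$, and (2) follows.
\end{proof}

\section{Commutators and the space $\calV$}\label{section3}
This section is devoted to Theorem \ref{1.1}. Let $H$ and $a$ be bounded
self-adjoint operators, and set
\[
A=i[H,a],\qquad A(s)=e^{isH}Ae^{-isH},\qquad
u_y=\int_\R P_y(s)A(s)\,ds,
\]
where $P_y(s)=y/(\pi(y^2+s^2))$ is the Poisson kernel. We write
$\partial U=i[H,U]$ for operators and $\partial f=iHf$ for vectors, so that
$\partial(Uf)=(\partial U)f+U\partial f$, and we put
$\nabla=(\partial,\partial_y)$. Note that
$\partial u_y=-\int P_y'(s)A(s)\,ds$. The first lemma says that Calder\'on's
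estimate holds as soon as $u_y$ almost commutes with its gradient.
\begin{lem}\label{3.1}
Suppose that $\|A\|\le1$ and
$\Gamma^2=\int_0^\infty\|[u_y,\nabla u_y]\|^2\,y\,dy<\infty$. Let $P_+$ and $P_-$
be the spectral projections of $H$ for $[0,\infty)$ and $(-\infty,0]$. Then
\[
\|P_+aHP_-\|+\|P_+HaP_-\|\lesssim1+\Gamma .
\]
\end{lem}
\begin{proof}
Let $\|f\|=1$ and $f_y=e^{-y|H|}f$. By the spectral theorem
$\int_0^\infty\|\nabla f_y\|^2y\,dy\le1/2$. We first show that
\begin{equation}\label{(3.1)}
\Big(\int_0^\infty\|(\nabla u_y)f_y\|^2\,y\,dy\Big)^{1/2}\lesssim1+\Gamma .
\end{equation}
Both $f_y$ and $u_y$ are annihilated by $\partial_y^2+\partial^2$, and the
components of $\nabla u_y$ are self-adjoint. So $e(y)=\|u_yf_y\|^2$ satisfies
\[
e''(y)=2\|\nabla(u_yf_y)\|^2
+4\operatorname{Re}\langle\nabla f_y,(\nabla u_y)u_yf_y\rangle .
\]
Since $\|u_y\|\le1$, we have
\[
\|(\nabla u_y)u_yf_y\|\le\|(\nabla u_y)f_y\|+\|[u_y,\nabla u_y]\|,
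\qquad
\|(\nabla u_y)f_y\|\le\|\nabla(u_yf_y)\|+\|\nabla f_y\| .
\]
Also $|e(y)|+y|e'(y)|\lesssim1$, so that $\int_\epsilon^Rye''(y)\,dy=O(1)$
uniformly in $\epsilon$ and $R$. If $X$ is the left-hand side of \eqref{(3.1)}
with the integral restricted to $[\epsilon,R]$, we obtain
$X^2\lesssim1+X+\Gamma$. This gives \eqref{(3.1)}.
\par
Now let $f=P_+f$ and $g=P_-g$, and put $Z(y)=e^{-y|H|}P_+aP_-e^{-y|H|}$. Then
$Z'=-[H,Z]$. The function $P_+A(s)P_-=e^{is|H|}P_+AP_-e^{is|H|}$ extends to a
bounded holomorphic function on the upper half-plane. Its Poisson integral is
therefore $P_+u_yP_-=i[H,Z(y)]$, and consequently
$P_+(\partial u_y)P_-=-Z''(y)$. The function $z(y)=\langle Z(y)Hg,f\rangle$ and
$yz'(y)$ tend to $0$ as $y\to\infty$. Hence
\[
\langle aHg,f\rangle=z(0)=4\int_0^\infty z''(2y)\,y\,dy
=-4\int_0^\infty\langle Hg_y,(\partial u_y)f_y\rangle\,y\,dy .
\]
Schwarz's inequality and \eqref{(3.1)} bound $P_+aHP_-$. The operator $P_+HaP_-$
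differs from it by $P_+[H,a]P_-$.
\end{proof}
\begin{lem}\label{3.2}
Let $\varphi$ be as in Theorem \ref{1.1}, $H=\varphi(D)$, and let $a$ be a real
bounded function with $\|\nabla a\|_{L^\infty}\le1$. Then $\|[H,a]\|\le C_\varphi$.
Moreover, let $p\in\R$, let $E_0\subset\{\varphi\le p\}$ and
$E_1\subset\{\varphi\ge p\}$ be measurable, and suppose that
$|\beta(t)-\beta(p)|\le L|t-p|$ for $t\in\varphi(E_0\cup E_1)$. If $\widehat f$
vanishes outside one of the sets $E_0,E_1$, and $\widehat g$ outside the other,
then
\begin{equation}\label{(3.2)}
|\langle[\beta(H),a]f,g\rangle|\le C_\varphi L\,\|f\|\,\|g\| .
\end{equation}
\end{lem}
\begin{proof}
Let $\chi\in C_0^\infty(\R^n)$ be real, even and equal to $1$ near $0$. For
$0<\rho\le1$ put $a_\rho=\chi(D/\rho)a$, so that
$\|a-a_\rho\|_{L^\infty}\lesssim1/\rho$. Let $A_\rho(s)$ be defined as $A(s)$, with
$a_\rho$ in place of $a$. Applying it to $e^{ix\cdot\eta}$, we see that
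$A_\rho(s)=\sigma(X,D)$ with
\begin{gather*}
\sigma(\cdot,\eta)=\sum_{j=1}^n\mu_j(D/\rho,\eta)\,\partial_ja,\\
\mu_j(\theta,\eta)=\chi(\theta)\,e^{is(\varphi(\eta+\rho\theta)-\varphi(\eta))}
\int_0^1(\partial_j\varphi)(\eta+\tau\rho\theta)\,d\tau .
\end{gather*}
All derivatives of the phase in $(\theta,\eta)$ are $O(\rho|s|)$ on the support
of $\chi$. Estimating the $L^1$-norms of the convolution kernels, we get
\[
|\partial_x^\alpha\partial_\eta^{\alpha'}\sigma(x,\eta)|
\le C_{\alpha,\alpha'}\,\rho^{|\alpha|}(1+\rho|s|)^{n+1+|\alpha'|}.
\]
After a dilation, $\sigma$ is thus a semiclassical symbol with parameter $\rho$.
The Calder\'on-Vaillancourt theorem and the composition formula
(\cite[Chapter 4]{Zworski}) involve only finitely many derivatives. They give,
for some $M=M(n)$,
\begin{equation}\label{(3.3)}
\|A_\rho(s)\|=\|A_\rho(0)\|\lesssim1,
\qquad
\|[A_\rho(s),A_\rho(s')]\|\lesssim\rho\,(1+\rho|s-s'|)^M .
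\end{equation}
Here the second estimate is reduced to $s'=0$ by conjugation. Taking $\rho=1$ and
using the boundedness of $H$, we find $\|A\|\lesssim1$.
\par
We next show that $\Gamma\lesssim1$. Since $\|A(s)-A\|\lesssim\min(|s|,1)$, and the
derivatives of $P_y(s)$ in $s$ and $y$ have integral zero and are
$O((y^2+s^2)^{-1})$, we have $\|\nabla u_y\|\lesssim\log(2/y)$ for $y\le1$.
Let $y\ge1$. Each of $u_y$, $y\,\partial u_y$, $y\,\partial_yu_y$ has the form
$U=\int k(s)A(s)\,ds$ with $|k|\lesssim P_y$ and $\|k'\|_{L^1}\lesssim1/y$. Put
$\gamma=1/(2M+2)$ and $\rho=y^{\gamma-1}$. As $A(s)-A_\rho(s)$ is the derivative of
$e^{isH}(a-a_\rho)e^{-isH}$, an integration by parts shows that replacing $A$ by
$A_\rho$ changes $U$ by $O(1/(\rho y))$. Hence
\[
U=\int_{|s|\le y^{1+\gamma}}k(s)A_\rho(s)\,ds+O(y^{-\gamma}).
\]
By \eqref{(3.3)},
\[
y\|[u_y,\nabla u_y]\|\lesssim y^{-\gamma}+y^{\gamma-1}y^{2\gamma M}
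=2y^{-\gamma},
\]
and so $\Gamma\lesssim1$.
\par
The operators $u_y$ do not change when $H$ is replaced by $\pm(H-p)$ and $a$ by
$\pm a$. So Lemma \ref{3.1} applies to these pairs, after multiplying $a$ by a
constant. We may assume $\beta(p)=0$. Then $\beta(H)f=(H-p)f_1$ and
$\overline\beta(H)g=(H-p)g_1$, where $\widehat{f_1},\widehat{g_1}$ vanish where
$\widehat f,\widehat g$ do, $\|f_1\|\le L\|f\|$ and $\|g_1\|\le L\|g\|$. Thus
\[
\langle[\beta(H),a]f,g\rangle
=\langle(H-p)af,g_1\rangle-\langle a(H-p)f_1,g\rangle ,
\]
and \eqref{(3.2)} follows.
\end{proof}
The last lemma is a standard paraproduct argument, which reduces matters to one
dyadic shell.
\begin{lem}\label{3.3}
Let $b(0)=0$ and $\|\nabla b\|_{L^\infty}\le1$, and put
$b_{(j)}(\xi)=2^{-j}b(2^j\xi)$. Suppose that
\[
|\langle[b_{(j)}(D),a]f,g\rangle|\le\|\nabla a\|_{L^\infty}\|f\|\,\|g\|
\]
for all $j\in\Z$, all real bounded Lipschitz functions $a$, and all $f,g\in L^2$
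with spectrum in $\{1/2\le|\xi|\le4\}$. Then $\|b\|_{\calC}\le C_n$.
\end{lem}
\begin{proof}
Let $a$ be real and bounded with $\|\nabla a\|_{L^\infty}\le1$. By density we may
assume that $f,g$ have compact spectra not containing $0$. Let $f_k,g_k$ be their
parts with frequencies in $2^k\le|\xi|<2^{k+1}$. The terms
$\langle[b(D),a]f_k,g_j\rangle$ with $|j-k|\le1$ are controlled by the hypothesis.
By symmetry it remains to consider $j\le k-2$. In these terms $a$ can be replaced
by $2^{-k}a_k$, where $a_k=2^k\psi(2^{-k}D)a$ and
$\psi\in C_0^\infty(\R^n\setminus\{0\})$ equals $1$ on $\{1/2\le|\xi|\le4\}$. Their
sum is
\[
\sum_{j\le k-2}\langle a_kf_k,2^{-k}\overline b(D)g_j\rangle
-\sum_k\Big\langle2^{-k}b(D)f_k,\ \overline{a_k}\sum_{j\le k-2}g_j\Big\rangle .
\]
Since $\|a_k\|_{L^\infty}\lesssim1$, the first sum is at most
$C\sum_{j\le k}2^{j-k}\|f_k\|\,\|g_j\|\lesssim\|f\|\,\|g\|$. In the second,
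$\sum_{j\le k-2}g_j$ differs from $\chi(2^{-k}D)g$, with $\chi$ as above, by a
sequence whose $\ell^2(L^2)$-norm is $O(\|g\|)$. As
$a_k=\sum_i\psi_i(2^{-k}D)\partial_ia$ with
$\psi_i\in C_0^\infty(\R^n\setminus\{0\})$, Schwarz's inequality and
\eqref{(2.2)} finish the proof.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem \ref{1.1}.}
(1) Let $H$ and $a$ be as in Lemma \ref{3.2}, and let $\|f\|^2+\|g\|^2=1$. Then
$\mu=(2\pi)^{-n}(|\widehat f|^2+|\widehat g|^2)\,d\xi$ is a probability measure
without atoms. We construct a dyadic scheme $\{I_w\}$ on $J$ and sets $E_w$ such
that
\[
\varphi(E_w)\subset I_w,\qquad\mu(E_w)=2^{-|w|}.
\]
Put $E_\emptyset=\R^n$. Given $E_w$, divide $I_w$ at a median $p_w$ of $\varphi$ on
$E_w$. Then split $E_w$ into two sets $E_{w0}\subset\{\varphi\le p_w\}$ and
$E_{w1}\subset\{\varphi\ge p_w\}$ of equal measure. Let $f_w,g_w$ be the parts of
$f,g$ with frequencies in $E_w$.
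\par
Let $c_w$ be the mean of $\beta'$ on $I_w$; if $I_w$ is a point, we keep the value
of the preceding generation. Put $\omega_w=\osc(\beta',I_w)$ and
\[
\beta_w(t)=\beta(t)-\beta(p_w)-c_w(t-p_w),
\qquad
R_w=\langle[\beta_w(H),a]f_w,g_w\rangle .
\]
We have $|c_{wi}-c_w|\le\omega_w$ for $i=0,1$, and
$|\beta_w(t)|\le\omega_w|t-p_w|$ on $I_w$. Since $\beta_w-\beta_{wi}$ is affine with
slope $c_{wi}-c_w$,
\begin{align*}
R_w-R_{w0}-R_{w1}
&=\sum_{i=0,1}(c_{wi}-c_w)\langle[H,a]f_{wi},g_{wi}\rangle\\
&\quad+\langle[\beta_w(H),a]f_{w0},g_{w1}\rangle
+\langle[\beta_w(H),a]f_{w1},g_{w0}\rangle .
\end{align*}
Lemma \ref{3.2} therefore gives
\[
|R_w-R_{w0}-R_{w1}|\le C_\varphi\,2^{-|w|}\omega_w .
\]
On the other hand, the trivial estimate of the commutator shows that
\[
\sum_{|w|=k}|R_w|
\le4\|a\|_{L^\infty}\|\beta'\|_{L^\infty}\sum_{|w|=k}|I_w|\,2^{-k}
\longrightarrow0\qquad(k\to\infty).
\]
Hence $|R_\emptyset|\le C_\varphi\sum_w2^{-|w|}\omega_w$. As
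$\langle[\beta(H),a]f,g\rangle=R_\emptyset+c_\emptyset\langle[H,a]f,g\rangle$, we
obtain (1).
\par
(2) Choose $\varphi$ as in (1), with values in $[1/4,8]$ and equal to $|\xi|$ on
$\{1/2\le|\xi|\le4\}$. On this shell $2^{-j}b_m(2^j\xi)=\beta_j(\varphi(\xi))$ with
$\beta_j'(t)=m(2^jt)$. By Lemma \ref{2.1} (1),
$\|\beta_j'\|_{\calV([1/4,8])}\lesssim\|m\|_{\calV}$. So (2) follows from (1) and
Lemma \ref{3.3}.
\qed

\medskip
Other choices of $\varphi$ in the last step give non-radial examples. For $n=1$,
taking $\varphi(\xi)=\xi$ on the shell, we get $\|b\|_{\calC}<\infty$ whenever
$b'(t)$ and $b'(-t)$ have finite $\calV$-norm. For $n\ge2$ we get
$\|\,|\varphi|\,\|_{\calC}<\infty$ for every real function $\varphi$ which is smooth
away from $0$ and homogeneous of degree one.

\section{Commutators and changes of variable}\label{section4}
Here we prove Theorem \ref{1.2}. Fix $N\ge2$. For small $\delta>0$ put
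\[
r_k=\delta^{3^k},\qquad
\xi_w=1+\sum_{k<|w|}w_kr_k\quad(w=w_0w_1\cdots,\ |w|\le N).
\]
The $2^N$ points $\xi_w$ with $|w|=N$ lie in $[1,2]$ in lexicographic order. For
$|w|<N$ let $\gamma_w$ be the open interval between the consecutive points
$\xi_{w01\cdots1}$ and $\xi_{w10\cdots0}$. Its length is $r_{|w|}(1+o(1))$ as
$\delta\to0$, and these intervals are ordered as in a gap system.
\begin{lem}\label{4.1}
There is an absolute constant $c>0$ with the following property. Let
$v_w\in[-1,1]$ for $|w|<N$, put $\overline v_k=2^{-k}\sum_{|w|=k}v_w$, and let
$\delta$ be sufficiently small in terms of these numbers. Let $b$ be a Lipschitz
function on $\R^n$ such that $\beta(t)=b(te_1)$ satisfies $|\beta'|\le1$ on $[1,2]$,
and the mean of $\beta'$ on each $\gamma_w$ is within $2\delta$ of $v_w$. Then
\[
\|b\|_{\calC}\ge c\sum_{k=1}^{N-1}|\overline v_k-\overline v_{k-1}| .
\]
\end{lem}
\begin{proof}
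On $\T^N$, with normalized Haar measure, consider
\[
\rho_k(\theta)=\prod_{j=k}^{N-1}(1+\cos\theta_j),\quad\rho_N=1,
\qquad
\Lambda=\sum_{k=0}^{N-1}\overline v_k(\rho_k-\rho_{k+1}).
\]
For $1\le k\le N-1$ the coefficient of $\rho_k$ in $\Lambda$ is
$\overline v_k-\overline v_{k-1}$. So \eqref{(2.3)} gives
$\|\Lambda\|_{L^1}\gtrsim\sum_k|\overline v_k-\overline v_{k-1}|$. We may assume
$\Lambda\ne0$. As $\Lambda$ has mean zero, there is a trigonometric polynomial $P$
with mean zero such that $|P|\le2$ and $\int P\Lambda\ge\|\Lambda\|_{L^1}/2$.
\par
Write $r=(r_0,\dots,r_{N-1})$. For small $\delta$, the map $l\mapsto l\cdot r$ is
injective on any given finite subset of $\Z^N$. Define
\[
a(x)=\sum_{l\ne0}\frac{\widehat P(l)}{i\,l\cdot r}\,e^{i(l\cdot r)x_1},
\qquad
f_\epsilon(x)=\epsilon^{n/2}\phi(\epsilon x)\,2^{-N/2}\sum_{|w|=N}e^{i\xi_wx_1},
\]
where $\widehat\phi\in C_0^\infty(\R^n)$ and $\|\phi\|=1$. Then
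$\|\nabla a\|_{L^\infty}\le2$, and $\|f_\epsilon\|=1$ for small $\epsilon$. By the
continuity of $b$,
\begin{equation}\label{(4.1)}
\lim_{\epsilon\to0}\langle i[b(D),a]f_\epsilon,f_\epsilon\rangle
=2^{-N}\sum_{w\ne w'}\frac{\beta(\xi_w)-\beta(\xi_{w'})}{\xi_w-\xi_{w'}}\,
\widehat P(w-w'),
\end{equation}
where words of length $N$ are regarded as vectors in $\Z^N$. Let $u$ be the longest
common prefix of $w$ and $w'$. The interval between $\xi_w$ and $\xi_{w'}$ contains
$\gamma_u$ and has length $r_{|u|}(1+o(1))$. So the quotient in \eqref{(4.1)} is
$v_u+o(1)$ as $\delta\to0$, uniformly in $b$. Moreover
\[
\rho_k-\rho_{k+1}
=2^{-(N-k)}\sum_{z_k\ne z_k'}\exp\Big(-i\sum_{j=k}^{N-1}(z_j-z_j')\theta_j\Big),
\]
where $z,z'$ run over $\{0,1\}^{\{k,\dots,N-1\}}$. Grouping the terms according to
$k=|u|$, we see that \eqref{(4.1)} equals $\int P\Lambda+o(1)$. This proves the
lemma.
\end{proof}
\begin{lem}\label{4.2}
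Let $m\in L^\infty(J)$, and let $\{G_w\}$ be a gap system in $J$. There is an
increasing piecewise linear homeomorphism $h$ of $J$ such that
\[
\|b\|_{\calC}\gtrsim\sum_w2^{-|w|}\osc(m,G_w)
\]
for every Lipschitz function $b$ on $\R^n$ with $\frac d{dt}b(te_1)=m(h(t))$ on $J$.
The constant is absolute.
\end{lem}
\begin{proof}
By the invariances listed in Section \ref{section2}, we may assume that $J=[1,2]$
and that $m$ is real with $|m|\le1$. Adding gaps if necessary, we may also assume
that the depth $N$ is at least $2$. By Lebesgue's differentiation theorem, each
$G_w$ contains two closed intervals $G_w^\pm$ on which the means $m_w^\pm$ of $m$
satisfy $m_w^+-m_w^-\ge\osc(m,G_w)/2$. Put
$d_k=2^{-k}\sum_{|w|=k}(m_w^+-m_w^-)$.
\par
Consider two choices of numbers $v_w$. In the first we take $m_w^+$ for even $|w|$
and $m_w^-$ for odd $|w|$, and in the second we do the opposite. The two sequences
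$\overline v_k$ differ by $(-1)^kd_k$. Hence one of them satisfies
\[
\sum_{k=1}^{N-1}|\overline v_k-\overline v_{k-1}|
\ge\frac12\sum_{k=1}^{N-1}(d_k+d_{k-1})
\ge\frac14\sum_w2^{-|w|}\osc(m,G_w).
\]
Fix that choice and a small $\delta$. Let $h$ map the closed middle part of
$\gamma_w$, of relative length $1-\delta$, linearly onto the chosen interval
$G_w^\pm$, and interpolate linearly elsewhere. This is possible because the two
families of intervals are ordered in the same way. The mean of $m\circ h$ on
$\gamma_w$ is within $2\delta$ of $v_w$, and Lemma \ref{4.1} applies.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem \ref{1.2}.}
A change of variable maps dyadic schemes to dyadic schemes, so that
$\|m\circ h\|_{\calV}=\|m\|_{\calV}$. Thus Theorem \ref{1.1} (2) shows that (2)
implies (1), and that $\sup_h\|b_{m\circ h}\|_{\calC}\lesssim\|m\|_{\calV}$. The
reverse inequality follows from \eqref{(2.1)}, Lemma \ref{2.1} (2) and
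Lemma \ref{4.2}.
\par
Suppose now that $\|m\|_{\calV}=\infty$. We claim that there are intervals $J_i$
with disjoint interiors, each contained in a dyadic interval $[2^j,2^{j+1}]$, such
that $S(m,J_i)\to\infty$. If the norm of $m$ is finite on each dyadic interval, we
take a suitable sequence of dyadic intervals. Otherwise, bisection and
Lemma \ref{2.1} give a point $t_0$ such that $S(m,J)=\infty$ for all intervals $J$
adjacent to $t_0$ on a certain side. A gap system in such a $J$ stays away from
$t_0$. So we can choose the $J_i$ successively, tending to $t_0$.
\par
Choose in each $J_i$ a gap system, with sums tending to $\infty$. Define $h$ on
$J_i$ by Lemma \ref{4.2}, and as the identity elsewhere. This is a change of
variable, and $\|b_{m\circ h}\|_{\calC}=\infty$. By the uniform boundedness
principle, (1) fails.
\qed

\section{Commutators and additive structure}\label{section5}
We turn to Theorem \ref{1.4}, and take $n=1$. With the notation of
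Section \ref{section4}, let $m_{N,\delta}$ be equal to $(-1)^{|w|}$ on $\gamma_w$,
$|w|<N$, and to $0$ elsewhere. By Lemma \ref{4.1} this function produces
commutators of size $N$. The reason is that all gaps of one generation have the
same length. The square root destroys this coincidence.
\begin{lem}\label{5.1}
Let $\beta(t)=\int_0^{\max(t,0)}m_{N,\delta}(s^2)\,ds$, where $\delta$ is
sufficiently small in terms of $N$. Then, with an absolute constant,
\[
|\langle[\beta(D),a]f,g\rangle|\lesssim N^{3/4}\|a'\|_{L^\infty}\|f\|\,\|g\|
\]
for all real bounded Lipschitz functions $a$ and all $f,g\in L^2$ with spectrum in
$[-8,8]$.
\end{lem}
\begin{proof}
Assume that $\|a'\|_{L^\infty}=1$ and that $F=(f,g)$ has norm $1$. We use
Lemma \ref{3.2} with $\varphi(\xi)=\xi$ on $[-8,8]$. Below, $o(1)$ refers to
$\delta\to0$ with $N$ fixed, and is uniform in $a,f,g$. Let $K_w$ and $\gamma_w'$ be
the images of $[\xi_{w0\cdots0},\xi_{w1\cdots1}]$ and $\gamma_w$ under the square
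root. Thus $K_w=K_{w0}\cup\gamma_w'\cup K_{w1}$, the length of $K_w$ is
$O(r_{|w|})$, and $K_w$ is a point if $|w|=N$. Let $F_w=(f_w,g_w)$ and $F_w^\gamma$
be the parts of $F$ with frequencies in $K_w$ and $\gamma_w'$. Put
\[
p_w=|F_w|^2,\qquad
\epsilon_k^2=\sum_{|w|=k}\|F_w^\gamma\|^2,\qquad
X_k=\int_\R\Big(\sum_{|w|=k}p_{w0}\,p_{w1}\Big)^{1/2}dx .
\]
Since $\sum_k\epsilon_k^2\le1$, we have $\sum_{k<N}\epsilon_k\le N^{1/2}$.
\par
We first decompose the commutator. Let $T_w=\langle[\beta(D),a]f_w,g_w\rangle$. As
$\beta$ is constant on each side of $K_\emptyset$, \eqref{(3.2)} gives
$\langle[\beta(D),a]f,g\rangle=T_\emptyset+O(1)$. Let $|w|=k<N$ and expand
$T_w-T_{w0}-T_{w1}$. The terms containing a component of $F_w^\gamma$ are
$O(\|F_w^\gamma\|\,\|F_w\|)$, by \eqref{(3.2)} and because $\beta$ is affine on
$\gamma_w'$. To the two remaining terms we apply \eqref{(3.2)} with the function
$\beta(t)-(-1)^kt$, with $p$ the midpoint of $\gamma_w'$, and with
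$L=O(r_{k+1}/r_k)$. Since $[D,a]=-ia'$, summation over $w$ gives
\begin{equation}\label{(5.1)}
|\langle[\beta(D),a]f,g\rangle|
\lesssim N^{1/2}+\sum_{k<N}\Big(
\Big\|\sum_{|w|=k}f_{w1}\overline{g_{w0}}\Big\|_{L^1}
+\Big\|\sum_{|w|=k}g_{w1}\overline{f_{w0}}\Big\|_{L^1}\Big).
\end{equation}
\par
We next show that both $L^1$-norms are $O(X_k)$. The spectrum of
$U_w=f_{w1}\overline{g_{w0}}$ lies within $O(r_{k+1})$ of
$\theta_w=\sqrt{\xi_w+r_k}-\sqrt{\xi_w}$. For distinct words of length $k\ge1$ we
have $|\theta_w-\theta_{w'}|\gtrsim r_kr_{k-1}$, and $r_{k+1}=o(r_kr_{k-1})$. Let
$\kappa\ge0$ be a fixed Schwartz function with integral $1$ and compact spectrum,
dilated to the frequency scale $r_{k+1}$. Then
$\kappa*(U_w\overline{U_{w'}})=0$ for $w\ne w'$. With
$U=(e^{-i\theta_wx}U_w)_{|w|=k}$, it follows that
\[
\Big\|\sum_wU_w\Big\|_{L^1}
\le\int\Big(\kappa*\Big|\sum_wU_w\Big|^2\Big)^{1/2}dx
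=\int(\kappa*|U|^2)^{1/2}\,dx .
\]
Now $U=U*\psi$ for a fixed Schwartz function $\psi$ dilated to the same scale. By
Minkowski's inequality $(\kappa*|U|^2)^{1/2}\le|U|*(\kappa*|\psi|^2)^{1/2}$, and the
last kernel has $L^1$-norm $O(1)$. So the integral is $O(\int|U|)=O(X_k)$. The
other norm is treated in the same way.
\par
It remains to bound $\sum_kX_k$. Put $Y_k=(\sum_{|w|=k}p_w^2)^{1/2}$ and
$Q_k=\int Y_k\,dx$, so that $0\le Q_k\le1$. For $|w|=k$ we have
\[
p_w=p_{w0}+p_{w1}+2\operatorname{Re}(F_{w0}\cdot\overline{F_{w1}})+e_w,
\qquad\sum_{|w|=k}\|e_w\|_{L^1}\lesssim\epsilon_k .
\]
Convolve with the Fej\'er kernel whose Fourier transform is $(1-8|\theta|/r_k)_+$.
This does not increase the $L^1(\ell^2)$-norm of $(p_w)_w$, and it annihilates the
third term. It changes $p_{w0}$ and $p_{w1}$ by $O(r_{k+1}/r_k)$ in $L^1$, because
their spectra lie within $O(r_{k+1})$ of $0$. Writing
$Z^2=\sum_{|w|=k}p_{w0}p_{w1}$, which is at most $Y_{k+1}^2/2$, we obtain
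\[
Q_k+C\epsilon_k+o(1)\ge\int(Y_{k+1}^2+2Z^2)^{1/2}\,dx
\ge Q_{k+1}+\frac12\int\frac{Z^2}{Y_{k+1}}\,dx\ge Q_{k+1}+\frac12X_k^2 .
\]
The last step is Schwarz's inequality together with $Q_{k+1}\le1$. Summing over $k$
gives $\sum_kX_k^2\lesssim N^{1/2}$, and hence $\sum_kX_k\lesssim N^{3/4}$. In view of
\eqref{(5.1)}, the lemma follows.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem \ref{1.4}.}
For each $N\ge2$ choose $\delta_N$ so small that Lemma \ref{5.1} applies, and that
Lemma \ref{4.1} applies with $v_w=(-1)^{|w|}$. Set
\[
m(t)=\sum_{N\ge2}N^{-3/4}\,m_{N,\delta_N}(2^{-8N}t).
\]
After a dilation, Lemma \ref{4.1} gives $\|b_m\|_{\calC}\gtrsim N^{1/4}$ for every $N$.
On a shell $\{2^{j-1}\le|\xi|\le2^{j+2}\}$, the function $b_{\widetilde m}$ is either
constant or equal, up to an additive constant, to
\[
N^{-3/4}\,2^{4N}\big(\beta(2^{-4N}\xi)+\beta(-2^{-4N}\xi)\big),
\]
where $|j-4N|\le1$ and $\beta$ is the function of Lemma \ref{5.1}. Lemmas \ref{5.1}
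and \ref{3.3} show that $\|b_{\widetilde m}\|_{\calC}<\infty$.
\qed

\appendix
\section{The space $\calV$ and functions of bounded $\Phi$-variation}
\label{appendix}
We deduce Corollary \ref{1.3}. Both classes in that corollary are invariant under
changes of variable. By Theorem \ref{1.2}, it is enough to compute their
$\calV$-norms. Note that
\[
\sum_{k\ge0}\Phi^{-1}(2^{-k})=\int_0^\infty\sharp\{k\ge0:\Phi(t)<2^{-k}\}\,dt,
\]
so that \eqref{(1.2)} is equivalent to the convergence of this series.
\par
Let $m\in V_\Phi$, and let $\{I_w\}$ be a scheme on a dyadic interval. Then
$\sum_{|w|=k}\Phi(\osc(m,I_w))\le1$, and Jensen's inequality gives
\[
2^{-k}\sum_{|w|=k}\osc(m,I_w)\le\Phi^{-1}(2^{-k}).
\]
So \eqref{(1.2)} implies $\|m\|_{\calV}<\infty$. If $m$ is a step function as in (2),
the left-hand side is at most $2\min(1,K2^{-k})$, whence
$\|m\|_{\calV}\lesssim\log K$.
\par
For the converse statements, take a gap system $\{G_w\}$ of depth $N$ in
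$[2^N,2^{N+1}]$ and numbers $0<\lambda_k\le1$. Let $m_N$ be equal to $\lambda_{|w|}$
on the left half of $G_w$, and to $0$ elsewhere. By Lemma \ref{2.1} (2),
\[
\|m_N\|_{\calV}\gtrsim\sum_{k<N}\lambda_k .
\]
The function $m_N$ has fewer than $2^{N+1}$ jumps, so the choice $\lambda_k=1$ gives
the lower bound in (2). Next take $\lambda_k=\min(1,\Phi^{-1}(4^{-k-1}))$. The
$\Phi$-variation of $m_N$ is at most $2\sum_k2^k\Phi(\lambda_k)\le1$, and so
$m=\sum_Nm_N$ belongs to $V_\Phi$. If \eqref{(1.2)} fails, then
$\sum_k\lambda_k=\infty$ and $\|m\|_{\calV}=\infty$. This completes the proof of (1).
\par
Finally, if $m$ has a concave modulus of continuity $\omega$ on $J$, Jensen's
inequality gives
\[
\|m\|_{\calV(J)}\le\|m\|_{L^\infty}+\sum_{k\ge0}\omega(2^{-k}|J|).
\]
Thus $\calV(J)$ also contains the Dini continuous functions, as stated in
Section \ref{section1}.

\end{document}
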